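\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newenvironment{annonce}[1]
 {\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\newcommand{\K}{\Bbbk}
\newcommand{\MN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\uu}{\mathfrak u}
\newcommand{\mm}{\mathfrak m}
\newcommand{\rr}{\mathfrak r}
\newcommand{\bb}{\mathbf b}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\modal}{mod}

\begin{document}
\sloppy
\title{Dimension and components of nested punctual Hilbert schemes
and of parabolic nilpotent commuting varieties}
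\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Bulois and Evain conjectured that the components of the nilpotent
commuting variety of a parabolic subalgebra $\pp\subset M_n(\K)$ have
dimension at least $\dim\pp-1$, and that those of the corresponding
nested punctual Hilbert scheme have dimension at least $n-1$. We prove
this conjecture and express the dimension of the commuting variety as a
modality. We decide, for all flags, when these spaces are irreducible
and when they are equidimensional. For maximal parabolics, we count the
components in every equidimensional case. We also show that a three-step
nested Hilbert scheme of a smooth surface can be reducible.

\tableofcontents

\section{Introduction}
The ground field $\K$ is algebraically closed, with no restriction on
its characteristic. All schemes used as parameter spaces carry their
reduced structure.

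Fix integers $n_1<\dots<n_r=n$ and let $S=\mathbb A^2$. The nested
punctual Hilbert scheme $S_0^{[n_1,\dots,n_r]}$ is the space of chains
$z_1\subset\dots\subset z_r$ of subschemes of $S$ supported at the
origin, with $z_i$ of length $n_i$. On the matrix side, let
$\pp\subset M_n$ be the stabilizer of a flag of subspaces of
codimensions $n_1,\dots,n_r$. Let $P$ be its group of units and
$\pp^{nil}$ its nilpotent cone. The nilpotent commuting variety is
\[\MN(\pp)=\{(X,Y)\in\pp^{nil}\times\pp^{nil}\mid XY=YX\}.\]
The components of the Hilbert scheme correspond to those components of
$\MN(\pp)$ which contain a pair with a cyclic vector.

For $r=1$ both spaces are irreducible, of dimensions $n-1$ and $n^2-1$
\cite{Br,Bar,Pr}. Bulois and Evain \cite{BE} studied the stabilizer
$\pp_{k,n}$ of a $k$-dimensional subspace and the stabilizer $\qq_{k,n}$
of a flag with dimensions $1,\dots,k$. They found the irreducible cases
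in these two families. For $k=2$ they proved equidimensionality, with
$\lfloor n/2\rfloor$ components. For a general flag they bounded the
dimensions of the components from below by $\dim\pp-r$ and $n-r$, and
they conjectured that $r$ can be replaced by $1$
\cite[end of Section 6]{BE}.

Later, Boos and Bulois \cite{BB} listed the groups $P$ with finitely
many orbits in $\pp^{nil}$. For $\pp_{k,n}$ the condition is
$\min(k,n-k)\le5$. They deduced that the two spaces have dimensions
$\dim\pp-1$ and $n-1$ in the finite cases, and showed how larger
components arise in infinite cases. Fasola, Graffeo, Lewa\'nski and
Ricolfi \cite{FGLR} counted the components of maximal dimension of
$S_0^{[3,n]}$. Neither result excludes smaller components.

Our first aim is to prove the conjecture.

\begin{annonce}{Theorem \ref{lower}}
For every flag, all components of $\MN(\pp)$ have dimension at least
$\dim\pp-1$, and all components of $S_0^{[n_1,\dots,n_r]}$ have
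dimension at least $n-1$. Both bounds are attained.
\end{annonce}

The idea is to let two modules with distinct supports collide. Equality
of the supports is given by two equations, but it costs only one
dimension. Otherwise the projector separating the two modules would
survive in the limit. The same idea gives the dimension of the largest
component.

\begin{annonce}{Theorem \ref{modality}}
We have $\dim\MN(\pp)=\dim\pp-1+\modal(P:\pp^{nil})$, where $\modal$
denotes the modality. The variety $\MN(\pp)$ is equidimensional if and
only if $P$ has finitely many orbits in $\pp^{nil}$. Its components are
then indexed by the distinguished orbits.
\end{annonce}

Thus the list of \cite{BB} is exactly the list of equidimensional
commuting varieties. For Borel subalgebras, also in other types, this
theorem is due to Goodwin and R\"ohrle \cite{GR}, Goodwin, Mosch and
R\"ohrle \cite{GMR}, and Farnsteiner \cite{Fa}.

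We then obtain two classifications valid for all flags. A subscheme of
length one carries no information, so we may assume $n_1\ge2$ in the
second one.

\begin{annonce}{Theorem \ref{irred}}
Each of $\MN(\pp)$ and $S_0^{[n_1,\dots,n_r]}$ is irreducible exactly
when all the $n_i$ lie in $\{1,n-1,n\}$.
\end{annonce}

\begin{annonce}{Theorem \ref{equi}}
Let $k=n_1\ge2$ and $r\ge2$. The equidimensional nested punctual Hilbert
schemes are the following:
\[\begin{array}{ll}
S_0^{[k,n]}&\text{with }k\le5\text{ or }n-k\le5,\\
S_0^{[k,n-1,n]}&\text{with }k\le5\text{ or }n-k\le4,\\
S_0^{[k,k+1,n]}&\text{with }k\le3\text{ or }n-k\le4,\\
S_0^{[k,k+1,n-1,n]}&\text{with }k\le3\text{ or }n-k=3.
\end{array}\]
\end{annonce}

For the first line of this list we count the components. Put
$(q)_m=(1-q)\cdots(1-q^m)$.

\begin{annonce}{Theorem \ref{count}}
Let $1\le m\le5$ and $n>m$. The number of components is the coefficient
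of $q^n$ in the following series.
\begin{equation}\label{series}
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c}
&\MN(\pp_{m,n}),\ \MN(\pp_{n-m,n}),\ S_0^{[n-m,n]}&S_0^{[m,n]}\\ \hline
m\le3&\dfrac{q^m}{(q)_m}&\dfrac{q^m}{(q)_m}\\
m=4&\dfrac{q^4+q^6}{(q)_4}&\dfrac{q^4}{(q)_4}+\dfrac{q^6}{(q)_3}\\
m=5&\dfrac{q^5+q^7+q^8+q^9+q^{11}}{(q)_5}&
\dfrac{q^5}{(q)_5}+\dfrac{q^8}{(q)_4}+\dfrac{q^7+q^9}{(q)_3}
\end{array}
\end{equation}
\end{annonce}

For $m=2$ we recover \cite{BE}. For $m=3$ we see that the
$\lfloor(n^2+4)/12\rfloor$ components of \cite{FGLR} are the only ones.
The symmetry between $m$ and $n-m$ stops at $m=4$: the scheme
$S_0^{[4,10]}$ has $13$ components, whereas $S_0^{[6,10]}$ has $14$.

Far from the above list, the dimension is close to the trivial upper
bound.

\begin{annonce}{Corollaries \ref{three} and \ref{asymp}}
For fixed $r$, we have $\dim S_0^{[n_1,\dots,n_r]}\sim n_1+\dots+n_r$
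when $n$ and all the ratios $(n_{i+1}-n_i)/\sqrt n$ tend to infinity.
For every smooth quasi-projective surface $\Sigma$, the non-punctual
nested Hilbert scheme $\Sigma^{[1008,1296,1620]}$ is reducible.
\end{annonce}

Two-step nested Hilbert schemes of a smooth connected surface are
irreducible \cite{GRS}, and a reducible four-step example is given in
\cite{GGGL}. The three-step case is stated as open in \cite{GGGL,GL}.

\section{Large nested Hilbert schemes}
We begin with some explicit families of chains whose dimension exceeds
$n-1$.

Let $\mm=(x,y)\subset\K[x,y]$. Consider a sequence
$h=(h_0,h_1,\dots)$ of the form $(1,2,\dots,\nu,h_\nu,h_{\nu+1},\dots)$,
with $\nu\ge h_\nu\ge h_{\nu+1}\ge\cdots$ and with sum $n$. Let
$Z_h\subset S_0^{[n]}$ be the locus of ideals $I$ such that
$\dim(\mm^j+I)/(\mm^{j+1}+I)=h_j$ for all $j$. It contains the ideal
$I_h$ spanned by the monomials $x^ay^b$ with $b\ge h_{a+b}$. If
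$h\le h'$ termwise, then $I_{h'}\subset I_h$.

The dimension of $Z_h$ was computed by Brian\c con and Iarrobino
\cite{Br,Ia}. We need only one inequality, which has a short proof in
any characteristic.

\begin{lm}\label{strata}
Every component of $Z_h$ has dimension at least
$n-\frac12\sum_{j\ge0}(h_j-h_{j-1})^2$, where $h_{-1}=0$.
\end{lm}
\begin{proof}
Choose a flag $\K^n=F^0\supset F^1\supset\cdots$ with
$\dim F^j/F^{j+1}=h_j$. Let $P$ be its stabilizer and
$\uu=\{X\mid XF^j\subset F^{j+1}\ \forall j\}$, so that
$\dim P=\dim\uu+\sum h_j^2$. A commutator of elements of $\uu$ sends
$F^j$ to $F^{j+2}$. Commutation in $\uu$ is therefore defined by
$\dim\uu-\sum h_jh_{j+1}$ equations.

Consider the triples $(X,Y,v)\in\uu^2\times\K^n$ with $[X,Y]=0$ which
satisfy the open conditions $XF^j+YF^j=F^{j+1}$ and $v\notin F^1$. All
components of this variety have dimension at least
$\dim\uu+\sum h_jh_{j+1}+n$. Taking the annihilator of $v$ maps it onto
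$Z_h$, and the fibres are free $P$-orbits. Subtracting $\dim P$ gives
the bound.
\end{proof}

\begin{prop}\label{five}
We have $\dim S_0^{[n_1,\dots,n_r]}\ge n$ when $(n_1,\dots,n_r)$ is one
of
\[(2,4,6),\quad(4,5,9),\quad(4,5,7,8),\quad(6,12),\quad(6,10,11).\]
\end{prop}
\begin{proof}
Let $I$ be the ideal of the largest scheme. Any subspace between
$\mm^{j+1}+I$ and $\mm^j+I$ is an ideal. We count parameters with
Lemma~\ref{strata}.

For $(2,4,6)$, take $I\in Z_{(1,2,2,1)}$ and a line in each of the
graded pieces of degrees $1$ and $2$. This gives $4+1+1$ parameters. For
$(4,5,9)$, take $I\in Z_{(1,2,3,2,1)}$ and a complete flag in degree
$2$, which gives $6+3$ parameters. For $(4,5,7,8)$, take
$I\in Z_{(1,2,3,2)}$ and complete flags in degrees $2$ and $3$, which
gives $4+3+1$ parameters.

For $(6,12)$, take $(I,J)\in Z_{(1,2,3,3,2,1)}\times Z_{(1,2,2,1)}$. We
have $I\subset\mm^3$ and $\mm^4\subset J$. Hence $I\subset J$ if and
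only if the map $(I+\mm^4)/\mm^4\to\mm^3/(J\cap\mm^3)$ between
one-dimensional spaces is zero. This is locally one equation, and the
monomial ideals $I_h$ satisfy it. We get $9+4-1$ parameters.

For $(6,10,11)$, argue in the same way with $I\in Z_{(1,2,3,3,2)}$, and
also choose a line in $(\mm^4+I)/I$. We get $7+4-1+1$ parameters.
\end{proof}

The next construction separates the ideals of a chain by powers of
$\mm$, as in \cite{RT,GGGL}. The gain comes from letting each Hilbert
function decrease over many degrees.

\begin{prop}\label{large}
Let $w\ge1$, let $0\le d_1<\dots<d_r$ and put
$n_i=w^2\binom{d_i+1}2$. Then
\[\dim S_0^{[n_1,\dots,n_r]}\ge\Big(1-\frac1w\Big)(n_1+\dots+n_r).\]
\end{prop}
\begin{proof}
An empty scheme plays no role, so assume $d_1\ge1$. The sequence
\[h(d)=(1,2,\dots,wd,\ (w-1)d,\ (w-2)d,\dots,d)\]
has sum $w^2\binom{d+1}2$. Half the sum of the squares of its
differences is $\frac12(wd+wd^2)=w\binom{d+1}2$. So
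$\dim Z_{h(d_i)}\ge(1-1/w)n_i$. Every $I\in Z_{h(d)}$ satisfies
$\mm^{w(d+1)}\subset I\subset\mm^{wd}$. The whole product
$\prod_iZ_{h(d_i)}$ therefore consists of chains.
\end{proof}

\begin{coro}\label{three}
For every smooth quasi-projective surface $\Sigma$, the nested Hilbert
scheme $\Sigma^{[1008,1296,1620]}$ is reducible.
\end{coro}
\begin{proof}
Chains of reduced schemes form a nonempty open subset of dimension
$3240$. By Proposition~\ref{large} with $w=6$ and $(d_i)=(7,8,9)$, the
chains supported at a fixed point form a subset of dimension at least
$840+1080+1350=3270$.
\end{proof}

\section{From chains of subschemes to commuting matrices}
\label{dictionary}
This section fixes the notation and recalls how the two kinds of spaces
are related.

It is convenient to index flags by their block sizes. Let
$\bb=(b_1,\dots,b_r)\in\mathbb N^r\setminus\{0\}$, zero entries being
allowed. Put $n_i=b_1+\dots+b_i$, $n=n_r$ and
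$H_\bb=S_0^{[n_1,\dots,n_r]}$. Let $\pp=\pp_\bb$ be the stabilizer of a
flag $V=\K^n=F^0\supset\dots\supset F^r=0$, with $F^i$ of codimension
$n_i$, and let $P=P_\bb$ be its group of units.

A pair $(X,Y)\in\MN(\pp)$ is \emph{cyclic} if $\K[X,Y]v=V$ for some $v$.
This is an open condition. The triples $(X,Y,v)$ of this kind form an
open subset of $\MN(\pp)\times V$. They also form a Zariski locally
trivial principal $P$-bundle over $H_\bb$, namely the bundle of bases of
$\mathcal O_{z_r}$ adapted to the ideals of the $z_i$. This gives the
following statement. It is \cite[Theorem 3.2 and Proposition 3.13]{BE},
where it is written for $\pp_{k,n}$ and $\qq_{k,n}$ and observed to hold
for any flag.

\begin{prop}\label{corres}
The components of $H_\bb$ of dimension $d$ are in bijection with the
components of $\MN(\pp_\bb)$ of dimension $d+\dim\pp_\bb-n$ which
contain a cyclic pair.
\end{prop}

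For $X\in\pp^{nil}$, let $\pp^X$ be its centralizer in $\pp$. As in
\cite{Pr,GR,BE}, put $\MN_X=P\cdot(X,(\pp^X)^{nil})$. The quotient of
the associative algebra $\pp^X$ by its radical is a product
$\prod M_{d_i}$. So $(\pp^X)^{nil}$ is irreducible of codimension
$\sum d_i$ in $\pp^X$. The stabilizer of $X$ in $P$ is open in $\pp^X$.
Hence $\MN_X$ is irreducible and
\begin{equation}\label{dimNX}
\dim\MN_X=\dim\pp-\textstyle\sum d_i.
\end{equation}
We call $X$ \emph{distinguished} if $\pp^X$ is a local algebra, that is,
if $\sum d_i=1$. This means that the $\K[X]$-module $V$, with its flag,
is indecomposable.

The regular nilpotent elements of $\pp$ form a single orbit, which is
distinguished. The associated set $\MN_X$ is open in $\MN(\pp)$ and
consists of cyclic pairs. So $\MN(\pp)$ has a component of dimension
$\dim\pp-1$, and $H_\bb$ has one of dimension $n-1$. We define
\[\varepsilon(\bb)=\dim\MN(\pp_\bb)-(\dim\pp_\bb-1),\qquad
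\eta(\bb)=\dim H_\bb-(n-1).\]
Then $0\le\eta(\bb)\le\varepsilon(\bb)$.

Finally, a chain of ideals can be refined to a composition series. Thus
forgetting some of $z_1,\dots,z_{r-1}$ defines a surjective map of
Hilbert schemes, and it cannot increase $\eta$.

\section{Technical lemmas on projectors and on submodules}
We gather here two independent tools. The first one describes the
collision of two supports. The second one reduces questions on orbits in
$\pp^{nil}$ to questions on small matrices.

\subsection{Projectors}
Write $n=n'+n''$ with $n',n''>0$. Let $\MM\subset\pp^2\times\K^2$ be the
closed set of $(X,Y,s,t)$ such that $[X,Y]=0$ and
\[\det(\tau-\alpha X-\beta Y)=\tau^{n'}(\tau-\alpha s-\beta t)^{n''}
\quad\text{in }\K[\tau,\alpha,\beta].\]
The locus $s=t=0$ is $\MN(\pp)$. Outside this locus, $V$ is the sum of a
$\K[x,y]$-module of length $n'$ supported at the origin and of a module
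supported at $(s,t)$. Let $e\in\pp$ be the projector onto the first
summand. It commutes with $X$ and $Y$. It is a regular function on
$\MM\setminus\MN(\pp)$, because $e=(1-(X/s)^n)^n$ where $s\ne0$ and
$e=(1-(Y/t)^n)^n$ where $t\ne0$.

\begin{lm}\label{collision}
Let $W\subset\MM$ be closed, irreducible and not contained in
$\MN(\pp)$. Put $W_0=W\cap\MN(\pp)$.
\begin{itemize}
\item[(i)] Let $Z$ be a component of $W_0$ of codimension at least $2$
in $W$. Then a general pair of $Z$ commutes with some element of
$\overline{e(W\setminus W_0)}$. This element is a projector of rank
$n'$.
\item[(ii)] If $W$ is stable under $P$ and under homotheties, then
$\dim W_0=\dim W-1$.
\end{itemize}
\end{lm}
\begin{proof}
(i) Remove from $W$ the other components of $W_0$, and let
$\widetilde W$ be the normalization of what remains. Normalization is
finite, so the preimage of $Z$ has codimension at least $2$. Hence $e$
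extends to a morphism $\widetilde W\to\pp$. By density, the extension
takes its values in $\overline{e(W\setminus W_0)}$ and commutes with $X$
and $Y$. Normalization is surjective and the projectors of rank $n'$
form a closed set, so (i) follows.

(ii) The set $W_0$ contains $0$. Suppose that its codimension is at
least $2$. Then each matrix entry $\phi$ of $e$ is regular on the
normalization of the affine variety $W$. So it satisfies an equation
$\phi^N+c_1\phi^{N-1}+\dots+c_N=0$ with $c_i\in\K[W]$.

Let $p\in W\setminus W_0$. Since $\phi(\lambda p)=\phi(p)$, we have
$\phi(p)^N+\sum c_i(\lambda p)\phi(p)^{N-i}=0$ for all $\lambda\ne0$,
hence also for $\lambda=0$. Thus $\phi$ takes finitely many values, and
$e$ is constant. As $e$ is $P$-equivariant, its value is central in
$\pp$, hence scalar. This is impossible since $0<n'<n$.
\end{proof}

\subsection{Submodules}\label{submodules}
The method of this subsection comes from the theory of valuated groups,
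see \cite{HRW}. Let $R=\K[[x]]$. A nilpotent matrix $X$ makes $V$ an
$R$-module. A subspace $L$ with $xV\subset L\subset V$ defines a
filtration
\begin{equation}\label{filtration}
V\supset L\supset xV\supset xL\supset x^2V\supset\cdots.
\end{equation}
The pair $(V,L)$ is a direct sum of pairs of the forms
\begin{equation}\label{pickets}
(R/x^a,\ R/x^a)\qquad\text{and}\qquad(R/x^a,\ xR/x^a).
\end{equation}
Indeed, choose a basis of $V/xV$ adapted both to $L/xV$ and to the
images of the subspaces $\Ker x^a$. Then lift each basis vector to
$\Ker x^a$ with $a$ minimal.

\begin{lm}\label{extend}
Let $(V,L)$ and $(V',L')$ be two such pairs, and let $U\subset V$ be a
submodule with the induced filtration. Any filtered $R$-linear map
$f:U\to V'$ extends to an $R$-linear map $V\to V'$ sending $L$ into
$L'$.
\end{lm}
\begin{proof}
We may assume that $(V',L')$ is one of the pairs \eqref{pickets}. Put
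$K=x^aV$ in the first case and $K=x^{a-1}L$ in the second. The
coefficient of $x^{a-1}$ in $f$ is a linear form on $U$ which vanishes
on $U\cap K$. Extend it to a form $\ell$ on $V$ vanishing on $K$. The
required extension is
\begin{equation}\label{form}
v\longmapsto\sum_{i=0}^{a-1}\ell(x^{a-1-i}v)\,x^i.\qedhere
\end{equation}
\end{proof}

A \emph{configuration} is a pair $(V,L)$ together with a submodule
$U\subset L$ and a chain of submodules of $U$. Its \emph{trace} is the
module $U$ with this chain and with the filtration induced by
\eqref{filtration}. Configurations and traces have the Krull--Schmidt
property.

\begin{coro}\label{trace}
An indecomposable configuration with $U\ne0$ has an indecomposable
trace, and this trace determines it up to isomorphism.
\end{coro}
\begin{proof}
Its endomorphism algebra is local and, by Lemma~\ref{extend}, surjects
onto that of the trace. Given two such configurations, inverse
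isomorphisms between their traces extend to morphisms $f$ and $g$. The
composites $fg$ and $gf$ are not nilpotent, so they are invertible.
\end{proof}

We shall use the following known count, valid in any characteristic
\cite{BV}; see also \cite{GR}.

\begin{prop}\label{borel}
For $m=1,\dots,5$, the invertible upper triangular $m\times m$ matrices
have respectively $1,2,5,16,61$ conjugation orbits on the strictly upper
triangular matrices.
\end{prop}

The next statement belongs to the classification of Boos and Bulois
\cite{BB}. We include a proof, since it is now short.

\begin{prop}\label{finite}
Let $\Delta$ be the set of dimensions, other than $0$, $n-1$ and $n$, of
the subspaces of the flag. If $\Delta$ is contained in one of $\{5\}$,
$\{1,4\}$, $\{3,4\}$, $\{1,2,3\}$, then $P$ has finitely many orbits in
$\pp^{nil}$. The same holds with codimensions in place of dimensions.
\end{prop}
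\begin{proof}
The last assertion follows by transposition. Let $L$ be the hyperplane
of the flag if there is one, and $L=V$ otherwise. Let $U$ be the
subspace of the flag of dimension $\max(\Delta\cup\{0\})$. The orbits
are then isomorphism classes of configurations. By
Corollary~\ref{trace}, \eqref{pickets} and the Krull--Schmidt property,
it suffices to show that only finitely many traces occur.

Refine the filtration of $U$ to a complete flag, for which $X|_U$ is
strictly triangular. Choose a basis adapted both to this flag and to the
chain of submodules. There are finitely many combinatorial
possibilities. For each of them we need finiteness of the orbits of
$X|_U$ under the group preserving the flag and the chain. If the chain
is part of the flag, Proposition~\ref{borel} applies. Assume that it is
not.

If $\dim U\le3$, at most two entries of $X|_U$ can be nonzero, and
rescaling the basis makes them $0$ or $1$.

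Otherwise $\dim U=4$. Up to transposition in $U$, the chain is one
hyperplane $U'=\langle f_1,f_2,f_3\rangle$, on which $X$ has a strictly
upper triangular matrix $(x_{ij})$. The remaining basis vector $z$ is
not the last one for the flag, so $Xz\in\langle f_1,f_2\rangle$. After a
triangular base change in $U'$ we have $Xz\in\{0,f_1,f_2\}$. If
$x_{12}\ne0$, adding a multiple of $f_2$ to $f_3$ gives $x_{13}=0$. The
nonzero entries of $X|_U$ are now the edges of a forest on the basis
vectors, and rescaling makes them all equal to $1$.
\end{proof}

\section{The smallest and the largest components}
In this section we apply Lemma~\ref{collision} twice. Part (i) gives the
conjectured lower bound, and part (ii) gives the dimension of
$\MN(\pp)$. The first proof starts with a count of equations in an
auxiliary variety, in the manner of \cite{Zo} and \cite[Section 6]{BE}.

\begin{thm}\label{lower}
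All components of $\MN(\pp_\bb)$ have dimension at least
$\dim\pp_\bb-1$, and all components of $H_\bb$ have dimension at least
$n-1$. Both bounds are attained.
\end{thm}
\begin{proof}
By Section~\ref{dictionary}, only the first bound needs a proof. We
assume that all $b_i$ are positive and use induction on $r$. For $r=1$,
the variety $\MN(M_n)$ is irreducible of dimension $n^2-1$
\cite{Bar,Pr}.

Let $r\ge2$, $U=F^1$ and $n'=\dim U$. A complement of $U$ gives a
decomposition $\pp=\pp'\oplus M_{b_1}\oplus\uu$, where $\pp'$ stabilizes
the flag induced on $U$ and $\uu=\Hom(V/U,U)$. Let $\MM'\subset\MM$ be
the closed set where $X,Y$ are nilpotent on $U$ and $X-s,Y-t$ are
nilpotent on $V/U$. It is defined in
\[\MN(\pp')\times\MN(M_{b_1})\times\K^2\times\uu^2\]
by the vanishing of the $\uu$-part of $[X,Y]$. By induction, its
components have dimension at least
\[(\dim\pp'-1)+(b_1^2-1)+2+2\dim\uu-\dim\uu=\dim\pp.\]

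Suppose that $\MN(\pp)$ has a component $Z$ of dimension at most
$\dim\pp-2$. Let $W$ be a component of $\MM'$ containing $Z$. Then
$W\not\subset\MN(\pp)$, and $Z$ is a component of $W_0$ of codimension
at least $2$. On $W\setminus W_0$ the projector $e$ has image $U$, and
the projectors with image $U$ form a closed set. Call a pair
\emph{split} if it commutes with such a projector. By
Lemma~\ref{collision}(i), $Z$ has a dense open subset $Z^\circ$ of split
pairs. We may assume that $Z^\circ$ meets no other component of
$\MN(\pp)$.

Take $(X,Y)\in Z^\circ$, split by a projector $e_0$. The vector space
\[\Lambda=\{(A,B)\in\uu^2\mid[X,B]+[A,Y]=0\}\]
has dimension at least $\dim\uu$. The pairs $(X+A,Y+B)$ with
$(A,B)\in\Lambda$ form an irreducible subset of $\MN(\pp)$ through
$(X,Y)$. So they lie in $Z$, and a general one is split.

Now the projectors with image $U$ are the $e_0+C$ with $C\in\uu$, and
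$[X+A,e_0+C]=[X,C]-A$. So $(X+A,Y+B)$ is split only if $(A,B)$ is in the
image of
\[\uu\to\uu^2,\qquad C\mapsto([X,C],[Y,C]).\]
The operators $[X,\cdot]$ and $[Y,\cdot]$ on $\uu\ne0$ commute and are
nilpotent, so this map has a nonzero kernel. Its image has dimension
less than $\dim\uu\le\dim\Lambda$, a contradiction.
\end{proof}

\begin{prop}\label{super}
For $\bb',\bb''\in\mathbb N^r\setminus\{0\}$ we have
\[\varepsilon(\bb'+\bb'')\ge\varepsilon(\bb')+\varepsilon(\bb''),\qquad
\eta(\bb'+\bb'')\ge\eta(\bb')+\eta(\bb'').\]
In particular, $\varepsilon$ and $\eta$ are nondecreasing in each $b_i$.
\end{prop}
\begin{proof}
Let $V'$ and $V''$ carry flags of types $\bb'$ and $\bb''$, with
stabilizers $\pp',\pp''$ and groups $P',P''$. Give $V=V'\oplus V''$ the
direct sum of the two flags. Let $Z'$ and $Z''$ be components of
$\MN(\pp')$ and $\MN(\pp'')$, of dimensions $\dim\pp'-1+\delta'$ and
$\dim\pp''-1+\delta''$. Let $W\subset\MM$ be the closure of the set of
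points
\[\big(g(X'\oplus(X''+s))g^{-1},\ g(Y'\oplus(Y''+t))g^{-1},\ s,\ t\big),\]
with $g\in P$, $(X',Y')\in Z'$, $(X'',Y'')\in Z''$ and $(s,t)\ne(0,0)$.
Such a point determines $e$, hence it determines $g$ modulo
$P'\times P''$. Therefore
\[\dim W=\dim P/(P'\times P'')+\dim Z'+\dim Z''+2
=\dim\pp+\delta'+\delta''.\]
The components $Z'$ and $Z''$ are cones, so $W$ is a $P$-stable cone.
Lemma~\ref{collision}(ii) gives the first inequality.

Suppose now that $Z'$ and $Z''$ contain cyclic pairs, defining chains
$(z'_i)$ and $(z''_i)$. For $s\ne0$, consider the chain
$z'_i\sqcup(z''_i+(s,0))$. Taking flat limits at $s=0$, we get a chain
of finite flat families over $\mathbb A^1$. Choose a $\K[s]$-basis of
the algebra of the largest family, adapted to the ideals of the others.
Multiplication by $x$ and $y$ gives a curve $(X(s),Y(s),s,0)$. It lies
in $W$ for $s\ne0$, hence for all $s$.

So some component $Z$ of $W_0$ contains a cyclic pair, and its general
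pair is then cyclic. The commutant of a cyclic nilpotent pair is the
local algebra $\K[X,Y]$, which has no projector other than $0$ and $1$.
By Lemma~\ref{collision}(i), $\dim Z=\dim W-1$.
Proposition~\ref{corres} gives the second inequality.
\end{proof}

Recall that the modality of $P$ on $\pp^{nil}$ is
\[\modal(P:\pp^{nil})=
\max_d\big(\dim\{X\in\pp^{nil}\mid\dim P\cdot X=d\}-d\big).\]
It vanishes exactly when the number of orbits is finite.

\begin{thm}\label{modality}
We have $\dim\MN(\pp)=\dim\pp-1+\modal(P:\pp^{nil})$. The variety
$\MN(\pp)$ is equidimensional if and only if $P$ has finitely many
orbits in $\pp^{nil}$. Its components are then the $\overline{\MN_X}$,
where $X$ runs over representatives of the distinguished orbits.
\end{thm}
\begin{proof}
We compute in two ways the dimension of
$\mathcal C=\{(X,Y)\in\pp^{nil}\times\pp\mid[X,Y]=0\}$. The fibre over
$X$ has dimension $\dim\pp-\dim P\cdot X$. Hence
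$\dim\mathcal C=\dim\pp+\modal(P:\pp^{nil})$.

On the other hand, the projectors onto the generalized eigenspaces of
$Y$ lie in $\pp$. They split the flag into flags of types
$\bb^1,\dots,\bb^l$ with sum $\bb$. The group $P$ is transitive on the
decompositions of given types, with stabilizer $\prod P_{\bb^j}$. On
each summand, $(X,Y)$ is given by the eigenvalue of $Y$ and a point of
$\MN(\pp_{\bb^j})$. The corresponding part of $\mathcal C$ thus has
dimension
\[\dim\pp+\sum_j\big(\dim\MN(\pp_{\bb^j})+1-\dim\pp_{\bb^j}\big)
=\dim\pp+\sum_j\varepsilon(\bb^j).\]
There are finitely many parts. By Proposition~\ref{super}, the maximum
is reached for $l=1$. So $\varepsilon(\bb)=\modal(P:\pp^{nil})$.

By Theorem~\ref{lower}, $\MN(\pp)$ is equidimensional if and only if
$\varepsilon(\bb)=0$. In that case it is a finite disjoint union of sets
$\MN_X$, and \eqref{dimNX} identifies the components.
\end{proof}

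\begin{coro}\label{asymp}
Fix $r$. If $n\to\infty$ and $b_i/\sqrt n\to\infty$ for all $i\ge2$,
then $\dim H_\bb\sim n_1+\dots+n_r$.
\end{coro}
\begin{proof}
The inclusion $H_\bb\subset\prod S_0^{[n_i]}$ gives
$\dim H_\bb\le\sum n_i$. Fix $w$, and put $N(d)=w^2\binom{d+1}2$ and
$\gamma=w\sqrt{2n}+w^2$. If $N(d)\le n$, then $N(d+1)-N(d)\le\gamma$.

Let $n'_0=0$, and let $n'_i$ be the largest value of $N$ not exceeding
$n'_{i-1}+b_i$. The differences $b'_i=n'_i-n'_{i-1}$ satisfy
$b_i-\gamma<b'_i\le b_i$. So eventually $n'_1<\dots<n'_r$.
Propositions \ref{super} and \ref{large} give
\[\dim H_\bb\ge\dim H_{\bb'}\ge(1-1/w)\textstyle\sum n_i-r^2\gamma.\]
Since $\gamma=o(n)$ and $w$ is arbitrary, the result follows.
\end{proof}

\section{Irreducibility and equidimensionality for all flags}
We now combine the lower bound with the finite cases of
Proposition~\ref{finite} and the examples of Proposition~\ref{five}. In
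this section $1\le n_1<\dots<n_r=n$.

In the first theorem, the case which does not follow directly from
\cite{BE} is that of the commuting variety with blocks $(1,n-2,1)$.

\begin{thm}\label{irred}
The following are equivalent: (i) $\MN(\pp_\bb)$ is irreducible;
(ii) $H_\bb$ is irreducible; (iii) all the $n_i$ lie in $\{1,n-1,n\}$.
\end{thm}
\begin{proof}
Proposition~\ref{corres} shows that (i) implies (ii). The scheme $H_\bb$
surjects onto each $S_0^{[n_i,n]}$, which is reducible if
$2\le n_i\le n-2$ \cite[Proposition 2.1]{BE}. So (ii) implies (iii).

Assume (iii). By Proposition~\ref{finite} and Theorem~\ref{modality}, it
is enough to show that a distinguished $X$ is regular. Such an $X$
defines an indecomposable configuration with $\dim U\le1$. If $U=0$, it
is one of the pairs \eqref{pickets}. If $U$ is a line, the trace only
records the last term of \eqref{filtration} containing $U$. Each
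possibility is realized by a pair \eqref{pickets} with $U=\Ker x$. By
Corollary~\ref{trace}, $V$ has a single Jordan block.
\end{proof}

\begin{thm}\label{equi}
Let $k=n_1\ge2$ and $r\ge2$. Then $S_0^{[n_1,\dots,n_r]}$ is
equidimensional if and only if $(n_1,\dots,n_r)$ is one of the
following:
\begin{itemize}
\item $(k,n)$ with $k\le5$ or $n-k\le5$;
\item $(k,n-1,n)$ with $k\le5$ or $n-k\le4$;
\item $(k,k+1,n)$ with $k\le3$ or $n-k\le4$;
\item $(k,k+1,n-1,n)$ with $k\le3$ or $n-k=3$.
\end{itemize}
Under the same hypotheses, this is also the condition for $\MN(\pp_\bb)$
to be equidimensional.
\end{thm}
\begin{proof}
By Theorem~\ref{lower}, we have to decide when $\eta$ and $\varepsilon$
vanish. In each listed case Proposition~\ref{finite} applies: use the
codimensions $n_i$ under the condition on $k$, and the dimensions
$n-n_i$ under the condition on $n-k$. So $\eta=\varepsilon=0$.

Conversely, assume $\eta(\bb)=0$. By Proposition~\ref{five}, $\eta$ is
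positive on the block vectors
\[(2,2,2),\quad(6,6),\quad(6,4,1),\quad(4,1,4),\quad(4,1,2,1).\]
By Proposition~\ref{super}, it is positive on all termwise larger
vectors. If $k+2\le n_i\le n-2$ for some $i$, then
$\eta(\bb)\ge\eta(k,n_i-k,n-n_i)>0$. So all the $n_i$ lie in
$\{k,k+1,n-1,n\}$, and the sequence has one of the four listed shapes.
The last four block vectors give the four listed conditions, in the same
order.
\end{proof}

\begin{coro}
Let $1\le k\le n-1$. Each of $\MN(\pp_{k,n})$ and $S_0^{[k,n]}$ is
equidimensional exactly when $\min(k,n-k)\le5$. Each of $\MN(\qq_{k,n})$
and $S_0^{[n-k,n-k+1,\dots,n]}$ is equidimensional exactly when $k\le3$
or $n\le5$.
\end{coro}
\begin{proof}
Proposition~\ref{finite} covers the stated cases. In the others, $\eta$
is at least $\eta(6,6)>0$ for the first family, and at least
$\eta(n-4,2,2)>0$ for the second.
\end{proof}

\section{Detailed study of the equidimensional schemes
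\texorpdfstring{$S_0^{[k,n]}$}{S0[k,n]}}
It remains to count the components for $\pp=\pp_{m,n}$, the stabilizer
of a subspace $U$ of dimension $1\le m\le5$. We list the distinguished
orbits, then decide which of them carry cyclic pairs, and finally sum
the generating series.

We use Section~\ref{submodules} with $L=V$ and with no chain in $U$. The
trace of $(V,U)$ is then $U$ with the subspaces $U_j=U\cap x^jV$. By a
\emph{filtered module} we mean a finite-dimensional $R$-module with a
filtration $U=U_0\supset U_1\supset\cdots$ which ends at $0$ and
satisfies $xU_j\subset U_{j+1}$.

\begin{lm}\label{realize}
The trace induces a bijection from isomorphism classes of indecomposable
pairs $(V,U)$ with $U\ne0$ to isomorphism classes of indecomposable
filtered modules. The number of Jordan blocks of size $a$ in $V$ is
\[\mu_a=\dim\Ker(x:U_{a-1}/U_a\to U_a/U_{a+1}).\]
\end{lm}
\begin{proof}
The map is defined and injective by Corollary~\ref{trace}. Let $U$ be an
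indecomposable filtered module. For each $a$, choose $\mu_a$ linear
forms on $U/U_a$ which are independent on the above kernel. By formula
\eqref{form} they define a filtered map
$U\to V=\bigoplus_a(R/x^a)^{\mu_a}$. The associated graded map is
injective on the kernel of $x$, hence injective. So $U$ embeds in $V$
and is the trace of $(V,U)$.

Being indecomposable, $U$ lies in an indecomposable summand $(V_1,U)$ of
this pair. The inclusion of graded modules
$\operatorname{gr}U\subset\operatorname{gr}V_1$ shows that $V_1$ has at
least $\mu_a$ blocks of size $a$. So $V_1=V$.
\end{proof}

Consider the following modules with basis $u_1,\dots,u_m$. Basis vectors
whose image is not shown are killed by $x$. The label $D$ is the set of
$i<m$ such that $u_{i+1}$ does not occur in $xu_i$.
\[\begin{array}{c|c|l|c}
m&D&\text{action of }x&\text{Jordan type}\\ \hline
\le5&\emptyset&u_1\mapsto u_2\mapsto\dots\mapsto u_m&(m)\\
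4&\{2\}&u_1\mapsto u_2\mapsto u_4,\quad u_3\mapsto u_4&(3,1)\\
5&\{2\}&u_1\mapsto u_2\mapsto u_4\mapsto u_5,\quad u_3\mapsto u_4&(4,1)\\
5&\{3\}&u_1\mapsto u_2\mapsto u_3\mapsto u_5,\quad u_4\mapsto u_5&(4,1)\\
5&\{1,3\}&u_1\mapsto u_4\mapsto u_5,\quad u_2\mapsto u_3\mapsto u_5&(3,2)\\
5&\{2,4\}&u_1\mapsto u_2\mapsto u_4,\quad u_3\mapsto u_4+u_5&(3,2)
\end{array}\]

\begin{lm}\label{classif}
The indecomposable filtered modules of dimension $m\le5$ are classified
by a row of the table and a sequence $1\le a_1<\dots<a_m$. The
filtration is $U_j=\langle u_i\mid a_i>j\rangle$.
\end{lm}
\begin{proof}
We first treat modules with a complete flag of submodules, here
$\langle u_i,\dots,u_m\rangle$. The set $D$ is an invariant of such an
object. Its decomposition into indecomposables determines a set
partition of $\{1,\dots,m\}$, and an indecomposable object for each
part. Comparing Proposition~\ref{borel} with the numbers $1,2,5,15,52$
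of set partitions, we find that there are $1,1,1,2,5$ indecomposables in
dimensions $1,\dots,5$. So the table lists them all, provided that its
rows are indecomposable.

This is clear for the first row. In another row, let $e\ne0,1$ be a
projector commuting with $x$ and preserving the flag. Its image and
kernel are single Jordan blocks. Its diagonal entries satisfy
$e_i=e_{i+1}$ for $i\notin D$. In rows two to four, this is incompatible
with the sizes of the blocks. In the last two rows we may assume that
$e$ has rank $3$. If $D=\{1,3\}$, then $e_1=1$. So
$\langle u_2,\dots,u_5\rangle=x\Img e\oplus\Ker e$ is killed by $x^2$,
whereas $x^2u_2=u_5$. If $D=\{2,4\}$, then $e_5=1$. So $u_5\in\Img e$
spans $x^2U$, whereas $x^2U=\K u_4$. Both cases are impossible.

It remains to show that an indecomposable filtered module has no graded
piece of dimension at least $2$. Suppose it has one. The complete flags
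refining the filtration give indecomposable objects with the same Jordan
type, and their sets $D$ have a common element. By the table they are
all isomorphic. The automorphism group of the filtered module is
therefore transitive on the lines of that graded piece. But this group
is the product of the scalars and of a unipotent group, so it fixes a
line. This is a contradiction.
\end{proof}

For such data $(D,a)$, put
\begin{equation}\label{defE}
E=\{m\}\cup D\cup\{i<m\mid a_{i+1}\ge a_i+2\},\qquad
n(D,a)=\sum_{i\in E}a_i.
\end{equation}
The class of $u_i$ in $\operatorname{gr}U$ is killed by $x$ exactly when
$i\in E$. By Lemma~\ref{realize}, $V=\bigoplus_{i\in E}Rw_i$ with
$Rw_i\simeq R/x^{a_i}$. By Proposition~\ref{finite} and
Theorem~\ref{modality}, the components of $\MN(\pp_{m,n})$ are indexed
by the data with $n(D,a)=n$.

\begin{lm}\label{cyclic}
Every component of $\MN(\pp_{m,n})$ contains a cyclic pair. The
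component indexed by $(D,a)$ contains a pair whose transpose is cyclic
if and only if $D\ne\{2,4\}$ and, for each $i\in D$, the successor of
$i$ in $E$ belongs to $D\cup\{m\}$.
\end{lm}
\begin{proof}
Let $X$ be the distinguished element. Both properties are open, so it is
enough to consider the pairs $(X,Y)$ with $Y$ in the maximal ideal $\rr$
of $\pp^X$. Put $s_i=x^{a_i-1}w_i$ for $i\in E$. The blocks have
distinct sizes. Hence $u_i$ and $s_i$ are proportional modulo
$x^{a_i}V$, and $Y$ is strictly triangular in the basis $(w_i)$ of
$V/xV$ and in the basis $(s_i)$ of $\Ker x$.

By Nakayama's lemma, $(X,Y)$ is cyclic if and only if $Y$ is regular on
$V/xV$. Dually, its transpose is cyclic if and only if $Y$ is regular on
$\Ker x$. Regularity means that the entry $w_j\mapsto w_i$, respectively
$s_i\mapsto s_j$, is nonzero for all consecutive elements $i<j$ of $E$.
Since $\rr$ is a vector space, we may treat each couple $(i,j)$
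separately. We use the following consequence of formula \eqref{form}.
\begin{itemize}
\item[$(*)$] Let $l\in E$ and $v\notin U+x^{a_l}V$. There is $Y\in\rr$
with $YU=0$, $YV\subset Rw_l$ and $Yv\ne0$.
\end{itemize}
Such a $Y$ lies in $\rr$ because it is not invertible.

The vector $x^{a_i-1}w_j$ is not in $U+x^{a_i}V$, since it is not
proportional to $s_i$ modulo $x^{a_i}V$. Applying $(*)$ with $l=i$, we
get a $Y$ such that $Yw_j$ generates $Rw_i$. This proves the first
assertion.

Call $(i,j)$ \emph{good} if the entry $s_i\mapsto s_j$ is nonzero for
some $Y\in\rr$. For any $s\in\Ker x$ lying in
$x^{a_i-1}V\setminus x^{a_i}V$, this entry is nonzero exactly when
$Ys\notin x^{a_j}V$. We have the following sufficient condition.
\begin{itemize}
\item[$(**)$] If $xu\notin x^{a_j+1}V$ for all
$u\in U_{a_i-1}\setminus U_{a_i}$, then $(i,j)$ is good.
\end{itemize}
Indeed, the hypothesis and $xs_i=0$ give $s_i\notin U+x^{a_j}V$, and
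$(*)$ applies with $l=j$. There are now three cases.

\emph{Case $i\notin D$.} For $u$ as in $(**)$, the vector $u_{i+1}$
occurs in $xu$. Since $a_{i+1}\le a_j$, the couple is good.

\emph{Case $i=\max D$.} The space $U\cap\Ker x$ has a basis $s,u_m$,
where $s=u_4$ if $D=\{2,4\}$ and $s=u_i-u_{i+1}$ otherwise. Any
$Y\in\rr$ is strictly triangular on $U$, so $Ys\in\K u_m$. Thus the
couple is good if and only if $j=m$ and $Ys\ne0$ for some $Y\in\rr$.

If $D=\{2,4\}$, then $s$ spans $x^2U$, so $Ys=0$ for all $Y\in\rr$. In
the other rows, send $u_{i+1}$ to $u_m$, send $u_1$ to $u_3$ if
$D=\{1,3\}$, and send the remaining basis vectors to $0$. This is a
nilpotent endomorphism of the filtered module $U$. By
Lemma~\ref{extend} it extends to some $Y_0\in\rr$, and $Y_0s=-u_m$.

\emph{Case $D=\{1,3\}$ and $i=1$.} Here $j$ is $2$ or $3$. Write
$u_4=xv$ with $v\in x^{a_4-2}V\subset x^{a_2}V$, and take $s=u_1-v$. For
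$Y\in\rr$ we have $xYu_1=Yu_4\in\K u_5$, so $u_2$ does not occur in
$Yu_1$. Hence $Ys\in x^{a_2}V$, and the couple is not good if $j=2$.

Let $j=3$. If $a_4=a_3+1$, then $(**)$ applies, because $u_4$ occurs in
$xu$. If $a_4\ge a_3+2$, then $v\in x^{a_3}V$, so $Y_0s\equiv u_3$
modulo $x^{a_3}V$. In both situations the couple is good.

Together, the three cases give the stated criterion.
\end{proof}

\begin{lm}\label{sum}
For any $m\ge1$ and $D\subset\{1,\dots,m-1\}$, define $n(D,a)$ by
\eqref{defE} and put $\sigma=m+\sum_{i\in D}i$. Then
\[\sum_{1\le a_1<\dots<a_m}q^{n(D,a)}=\frac{q^\sigma}{(q)_m}.\]
\end{lm}
\begin{proof}
We show by induction on $m$ that the terms with $a_m\le N$ add up to
$q^\sigma\qb Nm$, where the bracket is the Gaussian binomial
coefficient. This is clear for $m=1$. For $m\ge2$, let
$f(N)=q^{\sigma'}\qb N{m-1}$ be the corresponding sum for $m-1$ and
$D\setminus\{m-1\}$.

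If $m-1\in D$, then $\sigma=\sigma'+m$, and the terms with $a_m=N$ add
up to $q^Nf(N-1)$. Otherwise $\sigma=\sigma'+1$, and they add up to
\[q^Nf(N-2)+q\big(f(N-1)-f(N-2)\big)
=q^{\sigma+N-m}\Big(q^{m-1}\qb{N-2}{m-1}+\qb{N-2}{m-2}\Big).\]
In both cases we find
$q^{\sigma+N-m}\qb{N-1}{m-1}=q^\sigma\big(\qb Nm-\qb{N-1}m\big)$. This
completes the induction, and we let $N$ tend to infinity.
\end{proof}

\begin{thm}\label{count}
For $1\le m\le5$ and $n>m$, the numbers of components of
$\MN(\pp_{m,n})$, $\MN(\pp_{n-m,n})$, $S_0^{[n-m,n]}$ and $S_0^{[m,n]}$
are the coefficients of $q^n$ in the series \eqref{series}.
\end{thm}
\begin{proof}
Summing Lemma~\ref{sum} over the rows of dimension $m$ gives the first
column of \eqref{series} for $\MN(\pp_{m,n})$. Transposition identifies
this variety with $\MN(\pp_{n-m,n})$. By Lemma~\ref{cyclic} and
Proposition~\ref{corres}, $S_0^{[n-m,n]}$ has the same number of
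components.

The components of $S_0^{[m,n]}$ correspond to the data which satisfy the
criterion of Lemma~\ref{cyclic}. The row $D=\emptyset$ contributes
$q^m/(q)_m$, and the row $D=\{2,4\}$ contributes nothing.

For $D=\{i\}$, the criterion says that $a_{i+1},\dots,a_m$ are
consecutive integers. Lemma~\ref{sum}, applied to $a_1,\dots,a_{i+1}$,
gives the contribution
$q^{m-i-1}q^{2i+1}/(q)_{i+1}=q^{m+i}/(q)_{i+1}$.

For $D=\{1,3\}$, the criterion says that $a_2=a_3-1$ and $a_4=a_5-1$. We
then sum $q^{a_1+a_3+a_5}$ over $a_1\ge1$, $a_3\ge a_1+2$ and
$a_5\ge a_3+2$, which gives $q^9/(q)_3$. These contributions add up to
the second column.
\end{proof}

\end{document}
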